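\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\sm}{\setminus}
\newcommand{\su}{\subset}
\newcommand{\ti}{\times}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\pr}{pr}

\newtheorem{lem}{Lemma}

\begin{document}

\title[Bing's cylinder problem]{A tree-like counterexample to Bing's cylinder problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a tree-like continuum $X$ which has the fixed point property although $X\times[0,1]$ does not. This answers negatively the tree-like case of a question asked by Bing in 1969. In particular, a product of two tree-like continua with the fixed point property need not have this property.
\end{abstract}

\maketitle

\section{Introduction}
A continuum is a nonempty compact connected metric space. It is called tree-like if it is the limit of an inverse sequence of finite trees. A space has the fixed point property if each of its continuous self-maps has a fixed point.

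The purpose of this paper is to prove the following result.

\medskip\noindent
{\bf Theorem.} {\it There is a tree-like continuum $X$ with the fixed point property such that $X\ti[0,1]$ admits a continuous self-map without fixed points.}

\medskip
An arc is a retract of every metric space containing it. Hence $X\ti M$ lacks the fixed point property whenever the metric space $M$ contains an arc. This applies to $M=X$.

Knill \cite{Kn} found a two-dimensional continuum with the fixed point property whose cylinder lacks it. Bing \cite[Question 9]{Bi} asked whether this can happen in dimension one, and Sobolewski \cite{So} showed that it can. As far as we know, the question has remained open for tree-like continua, that is, for one-dimensional continua of trivial shape. For this class, Ma\'nka \cite{Ma} proved that the cylinder over a planar $\lambda$-dendroid has the fixed point property. Negative results were known for other operations: Illanes \cite{Il} gave one for cones, and Hagopian and Marsh \cite{HM} gave others for unions. We refer to \cite{Ha} for a survey of Bing's questions.

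Tree-like continua without the fixed point property exist by a theorem of Bellamy \cite{Be}, and our construction starts from the version of his example due to Hern\'andez-Guti\'errez and Hoehn \cite{HH}. The difficulty is that \emph{every} self-map of $X$ must be controlled, while enough freedom must be left to remove the fixed points once a parameter is available.

We first build a continuum $K$ containing a star with three finite legs, whose ends are $u,v,w$, and one infinite leg. We then attach to $K$ a sequence of trees $Y_k$ which approximate $K$. A fixed-point-free map cannot send the part of $Y_k$ that approximates $K$ back into $K$, so it must send a piece of it far into some $Y_j$. To get there, a path has to pass close to $u$ and then close to $v$. In the limit, this prescribes an order of visits which a fixed-point-free map of the star cannot follow. In the cylinder, the parameter can be used to move back and forth, and this order becomes possible. Trees of two kinds are used alternately, so that each kind can be mapped into the other.

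Section 2 contains the construction of $K$ and an approximation lemma. The space $X$ is defined in Section 3, and the theorem is proved in Section 4. The treatment of the star is an instance of the classical ``dog chases rabbit'' argument described in \cite{Bi}.

\section{Preliminaries}
All maps are continuous, and all trees are finite. We use freely the facts that a tree is an absolute retract, that it has the fixed point property, and that its subcontinua are trees or points. It will be convenient to take $I=[0,2]$ as the parameter interval.

\begin{lem} Let $T$ be a tree contained in a metric space $S$, and let $a\in T$ be a point such that $T\sm\{a\}$ is open in $S$. If $g:S\to S$ is a map with $g(a)\in T$, then $g$ has a fixed point. \end{lem}

\begin{proof} The function $r_T:S\to T$ which is the identity on $T$ and sends $S\sm T$ to $a$ is continuous. Let $y$ be a fixed point of $r_T\circ g|T$. If $y\ne a$, then $g(y)=y$, because $r_T^{-1}(y)=\{y\}$. If $y=a$, then $g(a)=r_T(g(a))=a$. \end{proof}

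The next lemma is the only nonelementary result that we need.

\begin{lem} There exist a tree-like continuum $H$, a fixed-point-free map $h:H\to H$ and a path $\sigma:[0,1]\to H$ such that $\sigma(1)=h(\sigma(0))$. \end{lem}

\begin{proof} In \cite[Sections 1.1 and 3]{HH}, trees $T_n\supset[0,1]$ and maps $\alpha_n,\beta_n:T_{n+1}\to T_n$ (called $f_n$ and $g_n$ there) are constructed such that the formula
$$
h((x_n)_n)=(\beta_n(x_{n+1}))_n
$$
defines a fixed-point-free self-map of $H=\varprojlim(T_n,\alpha_n)$. Put $\ep_n=1/(9\cdot2^n)$. By items (a) and (b) of the definition of these maps, $\alpha_n(0)=0$, $\beta_n(0)=\ep_n$, and $\alpha_n$ maps $[0,\ep_{n+1}]$ monotonically onto $[0,\ep_n]$. An inverse limit of arcs with monotone surjective bonding maps is an arc \cite{Cap}. Thus the arcs $[0,\ep_n]$ define an arc in $H$. It contains the point $(0,0,\dots)$ and its image $(\ep_0,\ep_1,\dots)$ under $h$. \end{proof}

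Throughout the paper, $P$ denotes the union of three arcs $U,V,W$ and a ray $L=\{\ell(s)\,|\,s\ge0\}$, which have the common endpoint $o=\ell(0)$ and are otherwise disjoint. The other endpoints of $U,V,W$ are $u,v,w$ respectively. Each of these three arcs is parametrized by a coordinate $|x|\in[0,1]$ with $|o|=0$. For $s\ge0$ we put
$$
P_s=U\cup V\cup W\cup\ell([0,s]).
$$

\begin{lem} Let $\psi:P\to P$ be a fixed-point-free map. Then $u\notin\psi(U)$, $v\notin\psi(V)$, and $\psi(\ell(s))\in\ell((s,\infty))$ for every $s\ge0$. \end{lem}

\begin{proof} For $x\in P$, let $T(x)$ be the union of $\{x\}$ and of those components of $P\sm\{x\}$ which have compact closure. It is a tree or a point, and $T(x)\sm\{x\}$ is open in $P$. By Lemma 1, $\psi(x)\notin T(x)$. Now $u\in T(x)$ for $x\in U$, $v\in T(x)$ for $x\in V$, and $T(\ell(s))=P_s$. \end{proof}

If $K$ is a metric compactification of $P$, the remainder $B=K\sm P$ is closed. It consists of the limits of the convergent sequences $\ell(s_i)$ with $s_i\to\infty$. The closure of $L$ is the continuum $C=L\cup B$.

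\begin{lem} There is a metric compactification $K=P\cup B$ of $P$ with the following properties.

$(i)$ The map $\ell(s)\mapsto\ell(s+1)$ extends to a fixed-point-free map $\ph:C\to C$.

$(ii)$ No path in $K$ joins a point of $P$ to a point of $B$.

$(iii)$ $K$ is the limit of an inverse sequence of trees $(Z_n,\pi_n)_{n\ge1}$ such that each $Z_n$ contains $P_3$, and each projection $p_n:K\to Z_n$ is surjective and is the identity on $P_3$. \end{lem}

\begin{proof} Let $H=\varprojlim(T_n,\alpha_n)$, $h$ and $\sigma$ be as in Lemma 2, and let $\pr_n:H\to T_n$ be the projections. Define $\rho:[0,\infty)\to H$ by $\rho(m+s)=h^m(\sigma(s))$ for integers $m\ge0$ and $0\le s\le1$. Then $h(\rho(s))=\rho(s+1)$. Embed $L$ in $H\ti[0,1]$ by
$$
\ell(s)=(\rho(s),2^{-s}).
$$
Let $K^+$ be obtained from the compact set $(H\ti\{0\})\cup L$ by attaching $U$, $V$ and $W$ at $o$. Let $K$ be the closure of $P$ in $K^+$.

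The map $(x,t)\mapsto(h(x),t/2)$ has no fixed point and sends $\ell(s)$ to $\ell(s+1)$. Its restriction $\ph$ to $C$ satisfies (i).

Suppose that a path $c$ starts in $P$ and first meets $B$ at time $t_0$. As $t$ increases to $t_0$, the point $c(t)$ tends to infinity along $L$, so it passes through every point of a tail of $L$. Consequently $\ell(s)$ converges to $c(t_0)$ as $s\to\infty$. Then $c(t_0)$ is a fixed point of $\ph$, which is impossible. This proves (ii).

Let $Z_n^+$ be the tree obtained from the disjoint union of $P_{n+2}$ and $T_n$ by identifying $\ell(n+2)$ with $\pr_n(\rho(n+2))$. Define $p_n:K^+\to Z_n^+$ to be the identity on $P_{n+2}$, and put $p_n(x,t)=\pr_n(x)$ for $(x,t)$ in $(H\ti\{0\})\cup\ell([n+2,\infty))$. Define $\pi_n:Z_{n+1}^+\to Z_n^+$ to be $p_n$ on $P_{n+3}$ and $\alpha_n$ on $T_{n+1}$. These maps are well defined and continuous, $\pi_n\circ p_{n+1}=p_n$, and the $p_n$ separate the points of $K^+$. Put $Z_n=p_n(K)$. The $p_n$ induce a continuous injection of $K$ into $\varprojlim(Z_n,\pi_n)$ with dense image. By compactness it is a homeomorphism, and (iii) follows. \end{proof}

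We fix such a compactification $K$, and a metric $\varrho$ on it. Property (iii) is preserved when the inverse sequence is replaced by a subsequence. The next lemma is a relative form of the usual approximation of maps between inverse limits (compare \cite{Mi}).

\begin{lem} Let $f:K\ti I\to K$ be a map such that $f(P_2\ti I)\su P_3$. After replacing $(Z_n)$ by a subsequence, we can find maps $f_k:Z_k\ti I\to Z_{k-1}$, $k\ge2$, such that

$(i)$ $f_k=f$ on $P_2\ti I$;

$(ii)$ if $x,x'\in K$, $t\in I$ and $p_{k-1}(x')=f_k(p_k(x),t)$, then $\varrho(x',f(x,t))<1/k$. \end{lem}

\begin{proof} Regard $K$ as a subset of $\Pi=\prod_jZ_j$. Choose retractions $a_n:Z_n\to P_3$. Define $i_n:Z_n\to\Pi$ as follows: for $j\le n$, the $j$-th coordinate of $i_n(z)$ is the image of $z$ in $Z_j$ under the bonding maps, and for $j>n$ it is $a_n(z)$. Then $i_n\circ p_n$ is the identity on $P_3$, and it converges uniformly to the inclusion of $K$ in $\Pi$.

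We choose indices $n_1<n_2<\cdots$ inductively, so that the fibres of $p_{n_k}$ have diameter less than $1/(k+1)$. Suppose that $m=n_{k-1}$ has been chosen, and fix a metric $d_m$ on $Z_m$. By compactness there is $\eta>0$ such that $d_m(p_m(x'),p_m(x''))<\eta$ implies $\varrho(x',x'')<1/k$. Extend $p_m\circ f$ to a map $G:\Pi\ti I\to Z_m$. For all sufficiently large $n$,
$$
d_m\bigl(G(i_n(p_n(x)),t),\,p_m(f(x,t))\bigr)<\eta\qquad\text{for all }(x,t)\in K\ti I.
$$
Take for $n_k$ such an $n>m$ which also satisfies the condition on the fibres, and put $f_k(z,t)=G(i_{n_k}(z),t)$. \end{proof}

\section{Construction of the continuum}
We begin with a homotopy of $K$ whose fixed points do not connect the two ends of the cylinder. Put $q=\ell(2)$. Given points $a_0,\dots,a_m$ of $P$, we write $[a_0,\dots,a_m]$ for a path which runs successively through the arcs from $a_{i-1}$ to $a_i$. Choose paths $\gamma:[0,2]\to P_2$ and $\delta:[0,1]\to P_2$ with
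$$
\gamma|[0,1]=[q,w,u,q],\qquad \gamma|[1,2]=[q,v,q],\qquad \delta=[q,u,v,q].
$$
Observe that

\medskip\noindent
(1) $\gamma([0,1])\cap V=\gamma([1,2])\cap U=\delta([0,1])\cap W=\{o\}$.

\medskip
Choose a homotopy $e_\lambda:P_2\to P_2$, $0\le\lambda\le1$, from the identity to the constant map $q$, such that $e_\lambda(q)=q$ for all $\lambda$. Let $W'=\{x\in W\,|\,|x|\le1/2\}$ and $E=U\cup V\cup W'\cup\ell([0,1])$. Define a map $\theta:E\ti I\to[0,2]$ by
$$
\theta(x,t)=\begin{cases}(1-|x|)\,t&\text{if $x\in U$,}\\
t+(2-t)|x|&\text{if $x\in V$,}\\
t&\text{if $x\in W'\cup\ell([0,1])$,}\end{cases}
$$
and define $f:K\ti I\to K$ by
$$
f(x,t)=\begin{cases}\gamma(\theta(x,t))&\text{if $x\in U\cup V$,}\\
e_{2|x|}(\gamma(t))&\text{if $x\in W'$,}\\
\delta(2-2|x|)&\text{if $x\in W$ and $|x|\ge1/2$,}\\
e_s(\gamma(t))&\text{if $x=\ell(s)$ with $0\le s\le1$,}\\
\ph(x)&\text{if $x\in\ell([1,\infty))\cup B$.}\end{cases}
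$$
The formulas agree on the overlaps. They give $\gamma(t)$ at $o$, and they give $q$ at the midpoint of $W$ and at $\ell(1)$. Thus $f$ is continuous. Moreover, $f(P_2\ti I)\su P_3$, and

\medskip\noindent
(2) $f(u,t)=f(v,t)=f(w,t)=q$ for all $t\in I$.

\begin{lem} The set $\Phi=\{(x,t)\in K\ti I\,|\,f(x,t)=x\}$ is the union of two disjoint compact sets $\Phi_0$ and $\Phi_1$ such that $\Phi_0$ misses $K\ti\{2\}$ and $\Phi_1$ misses $K\ti\{0\}$. \end{lem}

\begin{proof} By (1) and Lemma 4(i), $\Phi\su E\ti I$. If $\theta(x,t)\in\{0,1,2\}$, then $f(x,t)=q\notin E$. Hence $\theta$ takes none of these three values on $\Phi$. The sets
$$
\Phi_0=\Phi\cap\theta^{-1}([1,2]),\qquad\Phi_1=\Phi\cap\theta^{-1}([0,1])
$$
are therefore disjoint. They are compact and cover $\Phi$.

Suppose that $(x,2)\in\Phi_0$. Since $\theta(x,2)\ne2$, we have $x\in U\sm\{o\}$. But then $x=f(x,2)\in\gamma([1,2])$, contrary to (1). Similarly, suppose that $(x,0)\in\Phi_1$. Since $\theta(x,0)\ne0$, we have $x\in V\sm\{o\}$, and $x=f(x,0)\in\gamma([0,1])$ again contradicts (1). \end{proof}

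We apply Lemma 5 to $f$. From now on, $(Z_k,\pi_k)$ denotes the resulting inverse sequence, and the $f_k$ are the resulting maps.

For each $k\ge1$ we define a tree $Y_k$ with a base point $b_k$. It is obtained by gluing disjoint copies of subtrees of $Z_k$, which we call its \emph{sheets}.

\begin{itemize}
\item If $k$ is even, there are two sheets, which are copies of $U\cup V$ and of $Z_k$, in this order. Their copies of $v$ are identified. The base point is the copy of $u$ in the first sheet.

\item If $k$ is odd, there are three sheets, which are copies of $W\cup U$, of $U\cup V\cup\ell([0,2])$ and of $Z_k$, in this order. The copies of $u$ in the first two sheets are identified, and so are the copies of $v$ in the last two. The base point is the copy of $w$ in the first sheet.
\end{itemize}

In both cases, we denote the last sheet by $Z'_k$, and the copies of $u$ and $v$ in the next-to-last sheet by $u_k$ and $v_k$. Let $\kappa_k:Y_k\to Z_k$ be the map sending each point to the point of which it is a copy.

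Let $X_n$ be the tree obtained by attaching $Y_1,\dots,Y_n$ to $Z_n$, where $b_k$ is identified with $\kappa_k(b_k)\in\{u,w\}$. Define a bonding map $X_{n+1}\to X_n$ to be the identity on $Y_1\cup\dots\cup Y_n$, to be $\pi_n$ on $Z_{n+1}$, and to be $\pi_n\circ\kappa_{n+1}$ on $Y_{n+1}$. We put
$$
X=\varprojlim X_n.
$$
This is a tree-like continuum. We fix a metric $d$ on it.

A point $x\in K$ will be called a \emph{shadow} of $y\in Y_k$ if $p_k(x)=\kappa_k(y)$. Every point of $Y_k$ has a shadow. A copy of a point $x\in P_3$ has $x$ as a shadow.

\begin{lem} The spaces $K$ and $Y_k$ are naturally embedded in $X$, and $X$ is their union. Moreover,

$(i)$ $Y_k\cap K=\{b_k\}$, and the sets $Y_k\sm\{b_k\}$ are open in $X$ and pairwise disjoint;

$(ii)$ there are numbers $\eta_k\to0$ such that $d(x,y)\le\eta_k$ whenever $x$ is a shadow of $y\in Y_k$. \end{lem}

\begin{proof} Let $(x_n)$ be a point of $X$. If $x_n\in Z_n$ for all $n$, it is a point of $K$. Otherwise, some $x_n$ lies in $Y_k\sm\{b_k\}$ with $k\le n$. Such a point has only one preimage under the bonding map, namely itself. Hence $x_m=x_n$ for all $m\ge k$, and we identify the thread with this point of $Y_k$. Under this identification, $Y_k\sm\{b_k\}$ is the preimage in $X$ of the open subset $Y_k\sm\{b_k\}$ of $X_k$. This proves the first assertion and (i).

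If $x$ is a shadow of $y\in Y_k$, then $x$ and $y$ have the same coordinate in $X_n$ for every $n<k$. This gives (ii). \end{proof}

Let $r:X\to K$ be the function which is the identity on $K$ and sends $Y_k$ to $b_k$. It is not continuous, but it preserves paths.

\begin{lem} If $c$ is a path in $X$, then $r\circ c$ is continuous. The set $X\sm B$ is a dense path component of $X$. \end{lem}

\begin{proof} If $c(t)\notin K$, then $r\circ c$ is constant near $t$. Suppose that $c(t)\in K$ and $t_i\to t$. If $c(t_i)\in K$, put $t'_i=t_i$. If $c(t_i)\in Y_k\sm\{b_k\}$, then, since the boundary of this open set is $\{b_k\}$, there is $t'_i$ between $t_i$ and $t$ with $c(t'_i)=b_k$. In both cases $r(c(t_i))=c(t'_i)$. Since $t'_i\to t$, these points converge to $c(t)=r(c(t))$.

The set $X\sm B=P\cup\bigcup_kY_k$ is path connected, and it is dense because $P$ is dense in $K$. If a path $c$ joined it to $B$, then $r\circ c$ would join $P$ to $B$ in $K$, contrary to Lemma 4(ii). \end{proof}

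\section{Proof of the theorem}
The theorem follows from the next two lemmas.

\begin{lem} There is a fixed-point-free map $F:X\ti I\to X\ti I$. \end{lem}

\begin{proof} We first extend $f$ to a map $\hat f:X\ti I\to X$ such that

\medskip\noindent
(3) $\hat f(Y_1\ti I)\su K$, and $\hat f(Y_k\ti I)\su K\cup Y_{k-1}$ for $k\ge2$.

\medskip
On $Y_1\ti I$, let $\hat f$ be the constant map $q\in K$. This agrees with $f$ at the base point, by (2).

Let $k\ge2$. On $Z'_k\ti I$, let $\hat f$ be $f_k$, regarded as a map into $Z'_{k-1}$. By (2) and Lemma 5(i), it sends $\{v_k\}\ti I$ to the copy of $q$ in $Z'_{k-1}$. The definition on the other sheets depends on the parity of $k$.

Suppose that $k$ is even, so that $Y_{k-1}$ has three sheets. We lift the path $\gamma=[q,w,u,q,v,q]$ to a path $\tilde\gamma$ in $K\cup Y_{k-1}$ as follows. It runs from $q$ to $w$ in $K$, from $w$ to $u$ in the first sheet, from $u$ through $q$ to $v$ in the second sheet, and from $v$ to $q$ in the last sheet. Thus $\tilde\gamma(s)$ is either $\gamma(s)$ or a copy of it. If $y$ is the copy of $x\in U\cup V$ in the first sheet of $Y_k$, put
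$$
\hat f(y,t)=\tilde\gamma(\theta(x,t)).
$$
Since $\theta(u,t)=0$ and $\theta(v,t)=2$, this agrees with $f$ at $b_k$, and with the previous definition at $v_k$.

Suppose that $k$ is odd, so that $Y_{k-1}$ has two sheets. We lift $\delta=[q,u,v,q]$ to a path $\tilde\delta$ in $K\cup Y_{k-1}$. It runs from $q$ to $u$ in $K$, from $u$ to $v$ in the first sheet, and from $v$ to $q$ in the last sheet. Let $y$ be a copy of $x$ in one of the first two sheets of $Y_k$. If $x\in W$ and $|x|\ge1/2$, put
$$
\hat f(y,t)=\tilde\delta(2-2|x|).
$$
Otherwise, let $\hat f(y,t)$ be the copy of $f(x,t)\in P_3$ in $Z'_{k-1}$. At the midpoint of $W$, and at $v_k$, both applicable definitions give the copy of $q$ in $Z'_{k-1}$. At $b_k$ we obtain $\tilde\delta(0)=q\in K$, in agreement with $f$.

The function $\hat f$ is now defined and satisfies (3). It is continuous on $K\ti I$ and on each $Y_k\ti I$. By construction and Lemma 5(ii), it also has the following property.

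\medskip\noindent
(4) Every $y\in Y_k$, $k\ge2$, has a shadow $x$ such that, for each $t$, either $\hat f(y,t)=f(x,t)$, or $\hat f(y,t)$ belongs to $Y_{k-1}$ and has a shadow $x'$ with $\varrho(x',f(x,t))<1/k$.

\medskip
To prove that $\hat f$ is continuous, it remains to consider a sequence $(y_i,t_i)$ converging to a point $(x,t)$, with $y_i\in Y_{k_i}$ and $k_i\to\infty$. Choose shadows $x_i$ of $y_i$ as in (4). By Lemma 7(ii), $x_i\to x$. Hence $x\in K$ and $f(x_i,t_i)\to f(x,t)$. Then (4) and Lemma 7(ii) show that $\hat f(y_i,t_i)\to f(x,t)$, as required.

By (3), the equation $\hat f(y,t)=y$ has no solution with $y\in Y_k\sm\{b_k\}$. Its solution set in $X\ti I$ is therefore the set $\Phi=\Phi_0\cup\Phi_1$ of Lemma 6. Choose a map $\tau:X\ti I\to I$ which equals $2$ on $\Phi_0$ and $0$ on $\Phi_1$, and put
$$
F(x,t)=(\hat f(x,t),\tau(x,t)).
$$
A fixed point of $F$ would lie in $\Phi_0\cap(K\ti\{2\})$ or in $\Phi_1\cap(K\ti\{0\})$. Both sets are empty. \end{proof}

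\begin{lem} The continuum $X$ has the fixed point property. \end{lem}

\begin{proof} Suppose that $g:X\to X$ has no fixed point. For a subcontinuum $N$ of $K$, let $N_k$ be the copy of $p_k(N)$ in $Z'_k$. Each point of $N_k$ has a shadow in $N$. We claim that

\medskip\noindent
(5) $g(N_k)\not\su N$ for all sufficiently large $k$.

\medskip
Indeed, if $g(N_k)\su N$, then $p_k\circ g$ maps $N_k$ into $p_k(N)$. Since $p_k(N)$ is a tree or a point, there is $y\in N_k$ with $p_k(g(y))=\kappa_k(y)$. Thus $g(y)$ is a shadow of $y$, and $d(y,g(y))\le\eta_k$. This is impossible for large $k$, because $d(y,g(y))$ has a positive lower bound on $X$.

By Lemma 8, the path connected set $g(X\sm B)$ lies either in $B$ or in $X\sm B$. In the first case, density gives $g(X)\su B$, which contradicts (5) for $N=K$. Hence

\medskip\noindent
(6) $g(X\sm B)\su X\sm B$.

\medskip
Consequently $\psi=r\circ g|P$ maps $P$ into $P$. By Lemma 8 it is continuous on each arc, and so it is continuous. It has no fixed point. Indeed, if $\psi(x)=x$ and $g(x)\ne x$, then $x=b_k$ and $g(b_k)\in Y_k$ for some $k$, and Lemma 1, applied to $Y_k$, yields a fixed point of $g$. Since $r^{-1}(x)=\{x\}$ for $x\in L$, Lemma 3 gives

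\medskip\noindent
(7) $u\notin g(U)$, $v\notin g(V)$, and $g(\ell(s))\in\ell((s,\infty))$ for every $s\ge0$.

\medskip
It follows that $g(B)\su B$, and that the compact set $g(C)$ is disjoint from $U\cup V\cup W$.

Consider the trees $C_k$ associated with $N=C$. By Lemma 7(ii) and the uniform continuity of $g$,

\medskip\noindent
(8) every neighbourhood of $g(C)$ contains $g(C_k)$ for all sufficiently large $k$.

\medskip
Thus, for large $k$, the set $g(C_k)$ misses $U\cup V\cup W$. If it were contained in $K$, it would be contained in $C$, contrary to (5). It therefore meets $Y_j\sm\{b_j\}$ for some $j=j(k)$. Being connected and not containing $b_j$, it lies in $Y_j\sm\{b_j\}$. We now show that

\medskip\noindent
(9) $j(k)\to\infty$, and $g(C_k)\su Z'_{j(k)}$ for all sufficiently large $k$.

\medskip
Fix $z\in B$, and let $z_k\in C_k$ be the copy of $p_k(z)$. Then $z_k\to z$, so $g(z_k)\to g(z)\in B$. Each $Y_j$ is compact and misses $B$, whence $j(k)\to\infty$. The points of $Y_j\sm Z'_j$ have shadows in the compact set $P_2$, which misses $B$. Lemma 7(ii) therefore shows that $g(z_k)\in Z'_{j(k)}$ for large $k$. Finally, $v_{j(k)}\to v\notin g(C)$, so by (8) the connected set $g(C_k)$ misses $v_{j(k)}$ for large $k$. Since $v_j$ is the only boundary point of $Z'_j$ in $X$, this proves (9).

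Let $c:[0,3]\to U\cup V$ be a path which runs from $u$ to $o$ on $[0,1]$, from $o$ to $v$ on $[1,2]$, and from $v$ back to $o$ on $[2,3]$. For even $k$, let $c_k$ be the path in $Y_k$ which copies $c|[0,2]$ in the first sheet and $c|[2,3]$ in the last sheet. Then $c_k(0)=u$ and $c_k(3)\in C_k$. By Lemma 7(ii), $c_k$ converges uniformly to $c$.

Let $k$ be large and even, and put $j=j(k)$. The path $g\circ c_k$ ends in $Z'_j$, by (9). Its initial point $g(u)$ does not belong to $Y_j\sm\{b_j\}$, because $j(k)\to\infty$ and these sets are pairwise disjoint. The path first meets $Z'_j$ at some time $s'_k$, and it does so at the point $v_j$. The union of the last two sheets of $Y_j$, with $u_j$ removed, is an open subset of $Y_j\sm\{b_j\}$. This set contains $v_j$, and its only boundary point in $X$ is $u_j$. Hence there is $s_k\le s'_k$ such that
$$
g(c_k(s_k))=u_{j(k)},\qquad g(c_k(s'_k))=v_{j(k)}.
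$$
We have $u_{j(k)}\to u$ and $v_{j(k)}\to v$. Passing to a subsequence, we obtain numbers $s\le s'$ in $[0,3]$ such that
$$
g(c(s))=u,\qquad g(c(s'))=v.
$$
By (7), $c(s)\notin U$, so $s>1$. Then $s'>1$, and therefore $c(s')\in V$. This gives $v\in g(V)$, contrary to (7). \end{proof}

\end{document}
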